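\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\simc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\Cores}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\HH}{H}

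\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}[Lem]{Example}

\title[A criterion for graded-commutativity]{A criterion for graded-commutativity of derived Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the derived Hecke algebra of an arbitrary $p$-adic reductive group to be graded-commutative, for every level containing an Iwahori subgroup and every coefficient ring in which $p$ is invertible.
It leads to a classification for absolutely almost simple groups and to a counterexample among quasi-split groups.
\end{abstract}

\maketitle

\subsection*{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ with residue field $\F_q$ of characteristic $p$, and let $K\subseteq G$ be a compact open subgroup.
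The derived Hecke algebra $\cH(G,K)_R$ is the $\Ext$-algebra of the smooth representation $R[G/K]$.
For $G$ split and $K$ hyperspecial, Venkatesh \cite{Ve} showed that it is graded-commutative if $R=\Z/l^r\Z$, $q\equiv 1\bmod l^r$ and the prime $l$ does not divide the order of the Weyl group.
Using a derived form of Gelfand's trick, Gehrmann (\cite{Ge}, Theorem 4.5) needed only that $p$ and the number of $\F_q$-points of the flag variety are invertible in $R$.
The assumption on $p$ cannot be dropped, by work of Kozio\l, Ollivier and Stockton \cite{KOS} on $\SL_2$.
The degree $0$ part is understood far beyond the split case.
With complex coefficients it is commutative for all special parahoric subgroups \cite{HR} and for no other parahoric subgroups \cite{APV}, and Zhang (\cite{Zh}, Theorem D) treats all $K$ that contain an Iwahori subgroup.

In this note we solve the derived problem in the same generality.
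Let $G$ be arbitrary, let $K$ contain an Iwahori subgroup and let $R\neq 0$ be a commutative ring in which $p$ is invertible.
We prove in Theorem \ref{main} that $\cH(G,K)_R$ is graded-commutative \emph{if and only if}
\begin{itemize}
\item $K$ is special, i.e.~it contains representatives of the Weyl group, and
\item for every semi-standard Levi subgroup $M\subseteq G$, the normalizer of $K\cap M$ in $M$ acts trivially on $\HH^\ast(K\cap M,R)$.
\end{itemize}
The second condition concerns finitely many automorphisms of finite groups.
It is automatic in the setting of \cite{Ge}, so the assumption on the flag variety disappears.
For general groups it is a true obstruction, which is invisible in degree $0$.
We deduce the following for a special parahoric subgroup $K$.
\begin{itemize}
\item Let $G$ be absolutely almost simple. Then $\cH(G,K)_R$ is graded-commutative for all $R$ as above if and only if $G$ is quasi-split (with any ramification), or $\SL_1$ of a division algebra, or the quotient of an unramified special unitary group by a central subgroup of odd order (Theorem \ref{simple}). Here ``unramified'' refers to the quadratic extension only.
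\item For every odd $q$ there is a quasi-split group for which $\cH(G,K)_{\F_2}$ is not graded-commutative (Example \ref{counter}).
\item Let $D$ be a central division algebra of dimension $d^2$, $l\neq p$ a prime and $e$ the order of $q$ modulo $l$. Then $\cH(\GL_n(D),K)_{\F_l}$ is graded-commutative if and only if $\gcd(e,d)=1$ or $e>n\cdot\gcd(e,d)$ (Proposition \ref{GLnD}).
\end{itemize}

The proof uses no involution.
The Jacquet functor gives Satake homomorphisms to the derived Hecke algebras of Levi subgroups.
This construction is known from coefficients of characteristic $p$ (see \cite{He}, \cite{KoP} and also \cite{Ro}).
These maps need not be injective.
But the classical leading term argument shows that the common kernel of those attached to proper Levi subgroups is supported on the normalizer of $K$.
By induction every graded commutator lies in this kernel, and a trace identity shows that it vanishes on the normalizer as well.
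A special case of this last step appears in the proof of \cite{Ge}, Proposition 5.1.

\subsection*{Notations}
Throughout, $R\neq0$ is a commutative ring in which $p$ is invertible, and $\varpi$ is a uniformizer of $F$.
The characteristic of $F$ is arbitrary.
Algebraic groups over $F$ are underlined, and the same letter without underline denotes the group of $F$-points.
Cohomology of profinite groups is continuous, with trivial action on $R$.
We write $c|_L$ for the restriction of a class $c$ to a closed subgroup $L$, $\Cores$ for corestriction, and $g_\ast\colon\HH^\ast(H,R)\to\HH^\ast(gHg^{-1},R)$ for conjugation.

\section{Reductive groups}
Let $\underline{G}$ be a connected reductive group over $F$ and $\underline{G}^{\simc}$ the simply connected cover of its derived group.
The image $G^\natural$ of $G^{\simc}$ in $G$ contains all commutators and all root groups.
Fix a maximal split torus $\underline{S}$ with centralizer $\underline{Z}$, normalizer $\underline{N}$, Weyl group $W=N/Z$ and root groups $U_a$.
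Let $\cB$ be the reduced building, $d$ its metric and $\cA$ the apartment of $\underline{S}$, an affine space under a Euclidean space $V$.
An element $z\in Z$ acts on $\cA$ by a translation $\nu(z)$, and $\nu(Z)$ is a lattice in $V$.

By a Levi subgroup we always mean one that contains $Z$, and we allow $G$ itself.
For $v\in V$ let $M(v)$ be the Levi subgroup whose roots are those with $a(v)=0$, and let $U(v)$ be generated by the $U_a$ with $a(v)>0$.
We put $M(z)=M(\nu(z))$ for $z\in Z$.
If $M$ is a Levi subgroup, let $V_M\subseteq V$ be the common kernel of its roots and
$$Z^M=\nu^{-1}(V_M).$$
As $\nu(Z)\cap V_M$ is a lattice in $V_M$, the group $Z^M$ is generated by the elements $z$ with $M(z)=M$.
We use the following facts (see \cite{BT}, \S\S3.2, 7.3, 7.4, 7.6, and \cite{KP}).
\begin{enumerate}[(B1)]
\item $\cB$ is a CAT(0) space on which $G$ acts isometrically. Any two points lie in an apartment, and the stabilizer of $\cA$ is $N$.
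\item The fixed points in $\cA$ of $1\neq u\in U_a$ form a half-space on which $a$ is bounded below. If $y$ is an interior point of it, then $u$ lies in the pro-unipotent radical $G_y^+$ of the parahoric subgroup of $y$. This is an open normal pro-$p$ subgroup of the stabilizer $G_y$.
\item For a finite set $\emptyset\neq\Omega\subseteq\cA$, let $U_\Omega$ be generated by the elements of root groups that fix $\Omega$. It acts transitively on the apartments containing $\Omega$. For $x\in\cA$ and regular $v\in V$ we have $G=U(v)NU_{\{x\}}$.
\item For a Levi subgroup $M$, the set $M\cdot\cA$ is the product of the reduced building of $M$ with $V_M$, and $M$ acts on $V_M$ by translations. In particular $M^\natural$ acts trivially on $V_M$.
\end{enumerate}

\begin{Def}
A compact open subgroup $K\subseteq G$ is \emph{of parahoric type} if there is a point $o\in\cB$ with
$$G^\natural\cap G_o\subseteq K\subseteq G_o.$$
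After conjugation we may and will assume that $o\in\cA$.
We call $K$ \emph{special} if $N\cap K\to W$ is surjective.
\end{Def}

Every compact open subgroup $K$ containing an Iwahori subgroup is of parahoric type.
Indeed, its preimage in $G^{\simc}$ is the parahoric subgroup of a facet. This facet is stable under $K$, and we can take its barycentre for $o$.
A parahoric subgroup is special if and only if it belongs to a special vertex.
From now on $K$ is of parahoric type.

\begin{Lem}\label{basic}
The group $K$ is normal in $G_o$, and $G=KNK$. Moreover:
\begin{enumerate}[(a)]
\item If $g'\in KgK$ and $g'o=go$, then $g'K=gK$.
\item If $k\in K$ and both $x$ and $kx$ lie in $\cA$, then $k\in(N\cap K)U_{\{o,x\}}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The group $K$ contains all commutators of $G_o$ as well as $U_{\{o\}}$.
Given $g\in G$, by (B1) and (B3) there is $u\in U_{\{o\}}$ with $ugo\in\cA$, and then $u'\in U_{\{o\}}$ with $(ug)^{-1}\cA=u'\cA$. Thus $ugu'\in N$.
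For (a) write $g'K=kgK$ with $k\in K$. The commutator $g^{-1}kgk^{-1}$ fixes $o$, so it lies in $K$, and $kgK=gK$.
For (b) choose $u\in U_{\{o,x\}}$ with $uk^{-1}\cA=\cA$.
\end{proof}

We write $K_M=K\cap M$ for a Levi subgroup $M$ and $K_z=K\cap zKz^{-1}$ for $z\in Z$.

\begin{Pro}\label{structure}
Let $K$ be special, $v\in V$, $M=M(v)$, $U=U(v)$ and $P=MU$.
\begin{enumerate}[(a)]
\item We have $G=KZK=PK$. The normalizer of $K$ is $G_o=Z^GK$.
\item The subgroup $K_M\subseteq M$ is of parahoric type and special. Its normalizer in $M$ is $Z^MK_M$.
\item We have $K\cap P=K_M(K\cap U)$.
\item If $z\in Z$ and $M(z)=M$, then $K_z=K_MQ$ for an open normal pro-$p$ subgroup $Q\subseteq K_z$.
\end{enumerate}
\end{Pro}
\begin{proof}
(a) The decompositions follow from $N=Z(N\cap K)$, Lemma \ref{basic} and (B3). The first one gives $G_o=Z^GK$.
Every point of $\cB$ is moved into $\cA$ by an element of $K$, and $W$ has no non-zero invariants in $V$.
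So $o$ is the only fixed point of $K$, and the normalizer of $K$ is $G_o$.

(b) Let $o_M$ be the image of $o$ in the reduced building of $M$. It is fixed by $K_M$.
By (B4) an element of $M^\natural\subseteq G^\natural$ that fixes $o_M$ fixes $o$, and hence lies in $K_M$.
The preimage in $N$ of the Weyl group of $M$ is contained in $M$, so $K_M$ is special. Now apply (a) to $M$.

(c) Let $k=um\in K$ with $u\in U$ and $m\in M$.
The function $s\mapsto d(k(o+sv),o+sv)$ on $[0,\infty)$ is convex and vanishes at $0$.
For large $s$ the element $u$ fixes $o+sv$, so by (B4) the value of the function is $d(mo,o)$.
Being bounded, the function is zero. Hence $m$ and $u$ fix $o$, and $u\in G^\natural\cap G_o\subseteq K$.

(d) By (b) we have $K_M\subseteq K_z$.
The group $K_z$ fixes $o$, $zo$ and their midpoint $y$, so it normalizes $G_y^+$.
By Lemma \ref{basic} (b) each of its elements is a product $nu$ with $n\in N\cap K$ and $u\in U_{\{o,zo\}}$.
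The image of $n$ in $W$ fixes $\nu(z)$, so $n\in K_M$.
An element of $U_a$ that fixes $o$ and $zo$ lies in $K_M$ if $a(\nu(z))=0$, and otherwise in $G_y^+$ by (B2).
Therefore $K_z\subseteq K_MG_y^+$, and we take $Q=K_z\cap G_y^+$.
\end{proof}

\section{Restriction and corestriction}
We use the formal properties of group cohomology in \cite{NSW}, Chapter I, without comment.
In particular, $\HH^\ast(H,R)$ is graded-commutative, i.e.~$a\cup b=(-1)^{ij}b\cup a$ for classes of degrees $i$ and $j$, and inner automorphisms act trivially on it.

\begin{Lem}\label{prop}
\leavevmode
\begin{enumerate}[(a)]
\item Let $H=LQ$ be a profinite group, where $L$ is a closed subgroup and $Q$ a closed normal pro-$p$ subgroup. Then restriction $\HH^\ast(H,R)\to\HH^\ast(L,R)$ is an isomorphism.
\item Let $H_1,H_2\subseteq K$ be open subgroups of the same index. Suppose that $H_i=LQ_i$ for one closed subgroup $L$ and open normal pro-$p$ subgroups $Q_i\subseteq H_i$. If $c_i\in\HH^\ast(H_i,R)$ satisfy $c_1|_L=c_2|_L$, then
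$$\Cores_{H_1}^K(c_1)=\Cores_{H_2}^K(c_2).$$
\end{enumerate}
\end{Lem}
\begin{proof}
(a) As $p$ is invertible in $R$, inflation identifies both sides with the cohomology of $H/Q=L/(L\cap Q)$.

(b) Choose an open normal subgroup $Q$ of $K$ inside $Q_1\cap Q_2$ and put $H=LQ$.
By (a) the classes $c_1$ and $c_2$ have the same restriction $c$ to $H$.
We have $\Cores_H^K(c)=[H_i:H]\cdot\Cores_{H_i}^K(c_i)$ for $i=1,2$, and the two indices $[H_i:H]$ are the same power of $p$.
\end{proof}

Together with Proposition \ref{structure} (d) this shows that, for special $K$ and $z\in Z$, restriction is an isomorphism
\begin{equation}\label{resiso}
\HH^\ast(K_z,R)\xrightarrow{\ \sim\ }\HH^\ast(K_{M(z)},R).
\end{equation}

\section{Derived Hecke algebra}
Put $X=G/K$. We write $g$ for the coset $gK$, and $G_{x,y}$ or $G_{x,y,w}$ for the common stabilizer of points of $X$. Thus $G_{1,z}=K_z$.

\begin{Def}
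The \emph{derived Hecke algebra} is
$$\cH(G,K)_R=\Ext^\ast_G(R[X],R[X]),$$
formed in the category of smooth $R[G]$-modules, with the Yoneda product $\ast$.
\end{Def}

Let $h$ be an element of this algebra and $x,y\in X$.
Restrict $h$ to $G_{x,y}$ and compose it with the map $R\to R[X]$ given by $y$ and the map $R[X]\to R$ that takes the coefficient of $x$.
This gives a class $h(x,y)\in\HH^\ast(G_{x,y},R)$.
By Frobenius reciprocity and Shapiro's lemma, $\cH(G,K)_R$ is thereby identified with the set of families that satisfy $h(gx,gy)=g_\ast h(x,y)$ and are supported on finitely many $G$-orbits.
The product is given by
\[\label{product}\tag{\mbox{$\dagger$}}
(h_1\ast h_2)(x,w)=\sum_{y\in G_{x,w}\backslash X}\Cores_{G_{x,y,w}}^{G_{x,w}}\bigl(h_1(x,y)|_{G_{x,y,w}}\cup h_2(y,w)|_{G_{x,y,w}}\bigr).
\]
See \cite{Ve}, Section 2.3 and Appendix A, and \cite{KOS}, Section 2.2, for general $G$, $K$ and $R$.
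We denote by $T_g$ the element of degree $0$ that is $1$ on the orbit of $(1,g)$ and $0$ elsewhere.

Now let $K$ be special, $v\in V$, $M=M(v)$ and $U=U(v)$.
The group $U$ is an increasing union of pro-$p$ groups, so taking $U$-coinvariants is an exact functor from smooth $R[G]$-modules to smooth $R[M]$-modules.
By Proposition \ref{structure} (a) and (c), the subset $M/K_M\subseteq X$ is a system of representatives for $U\backslash X$.
Hence $R[X]_U=R[M/K_M]$, and the functor induces a homomorphism of graded algebras
$$\cS_v\colon\cH(G,K)_R\longrightarrow\cH(M,K_M)_R.$$

\begin{Lem}\label{satake}
For $x,y\in M/K_M$ we have
$$\cS_v(h)(x,y)=\sum_{x'\in M_{x,y}\backslash Ux}\Cores_{M_{x',y}}^{M_{x,y}}\bigl(h(x',y)|_{M_{x',y}}\bigr).$$
\end{Lem}
\begin{proof}
The projection $\pi$ to the coinvariants is a natural transformation between exact functors with values in smooth $R[M]$-modules. Therefore $\cS_v(h)\circ\pi=\pi\circ h|_M$.
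Restrict to $M_{x,y}$, precompose with the map given by $y$ and take the coefficient of $x$.
On the left we get $\cS_v(h)(x,y)$.
On the right we get the image of $h\circ y\in\HH^\ast(M_{x,y},R[X])$ under the map that adds up the coefficients of all points of $Ux$.
On the summand belonging to the $M_{x,y}$-orbit of $x'$, Shapiro's lemma identifies this map with corestriction from $M_{x',y}$.
\end{proof}

\section{Induction on Levi subgroups}
We first determine where the common kernel of the Satake homomorphisms is supported.

\begin{Pro}\label{kernel}
Let $K$ be special and suppose that $\cS_v(h)=0$ for all $v\neq0$. Then $h(x,y)=0$ whenever $xo\neq yo$.
\end{Pro}
\begin{proof}
Otherwise the maximum $r$ of $d(xo,yo)$ on the support of $h$ is positive.
As $G=KZK$, there is $z\in Z$ with $h(z,1)\neq0$ such that $v=\nu(z)$ has length $r$.
Let $u\in U(v)$ satisfy $h(uz,1)\neq0$.
For large $s$ the element $u$ fixes $o+sv$, so that
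$$d(o,uzo)\leq r,\qquad d(uzo,o+sv)=(s-1)r,\qquad d(o,o+sv)=sr.$$
Since geodesics are unique, $uzo=o+v=zo$.
Thus $z^{-1}uz\in G^\natural\cap G_o\subseteq K$, and $uz=z$ in $X$.
Lemma \ref{satake} now gives $\cS_v(h)(z,1)=h(z,1)|_{K_{M(z)}}$, which is non-zero by \eqref{resiso}. This is a contradiction.
\end{proof}

For special $K$ we consider the following condition.
\[\label{star}\tag{\mbox{$\ast$}}
\text{For every Levi subgroup $M$, the group $Z^M$ acts trivially on $\HH^\ast(K_M,R)$.}
\]
By Proposition \ref{structure} (b) we could replace $Z^M$ by the normalizer of $K_M$ in $M$.

\begin{Lem}\label{trace}
Let $K$ be special and assume \eqref{star}.
\begin{enumerate}[(a)]
\item For $h_1$ and $h_2$ of degrees $i$ and $j$ we have
$$(h_1\ast h_2)(1,1)=(-1)^{ij}(h_2\ast h_1)(1,1).$$
\item For $t\in Z^G$, the automorphism $x\mapsto xt$ of $X$ defines a central element $e_t$ of $\cH(G,K)_R$.
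\end{enumerate}
\end{Lem}
\begin{proof}
(a) Let $z\in Z$ run through representatives of $K\backslash G/K$. Then $z^{-1}$ does so too.
Put $c_z=h_1(1,z)\cup h_2(z,1)\in\HH^{i+j}(K_z,R)$.
Invariance under $G$ gives $h_2(1,z^{-1})\cup h_1(z^{-1},1)=(-1)^{ij}z^{-1}_\ast c_z$. By \eqref{product} we get
$$(h_1\ast h_2)(1,1)=\sum_z\Cores_{K_z}^K(c_z),\qquad (h_2\ast h_1)(1,1)=(-1)^{ij}\sum_z\Cores_{K_{z^{-1}}}^K(z^{-1}_\ast c_z).$$
The groups $K_z$ and $K_{z^{-1}}=z^{-1}K_zz$ have the same index in $K$ because $G$ is unimodular.
By \eqref{star} the classes $c_z$ and $z_\ast^{-1}c_z$ have the same restriction to $K_M$, where $M=M(z)=M(z^{-1})$.
So the two sums agree term by term, by Proposition \ref{structure} (d) and Lemma \ref{prop} (b).

(b) We have $(e_t^{-1}\ast h\ast e_t)(x,y)=h(xt,yt)$.
Commutators of elements of $Z$ fix $o$ and hence lie in $K$. For $z\in Z$ it follows that
$$h(zt,t)=h(tz,t)=t_\ast h(z,1).$$
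Since $t\in Z^{M(z)}$, this equals $h(z,1)$ by \eqref{star} and \eqref{resiso}.
The pairs $(z,1)$ meet every $G$-orbit, so $e_t$ commutes with $h$.
\end{proof}

The next lemma will show that our conditions are necessary. It holds whether or not $K$ is special.
For a related use of geodesics in degree $0$ see \cite{CC}.

\begin{Lem}\label{straight}
Let $g_1,g_2,g\in G$. Suppose that $d(o,go)=d(o,g_1o)+d(o,g_2o)$ and that $g_1o$ lies on the geodesic from $o$ to $go$.
If $h_i$ is supported on the orbit of $(1,g_i)$ for $i=1,2$, then $G_{1,g}$ fixes $g_1\in X$ and
$$(h_1\ast h_2)(1,g)=h_1(1,g_1)|_{G_{1,g}}\cup h_2(g_1,g)|_{G_{1,g}}.$$
\end{Lem}
\begin{proof}
If $y$ contributes to \eqref{product}, then $y\in Kg_1K/K$ and $d(yo,go)=d(o,g_2o)$.
Uniqueness of geodesics forces $yo=g_1o$, and so $y=g_1$ by Lemma \ref{basic} (a).
The group $G_{1,g}$ fixes $g_1o$, and by the same lemma it fixes $g_1\in X$.
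\end{proof}

\begin{Thm}\label{main}
Let $\underline{G}$ be a connected reductive group over $F$, $K\subseteq G$ a subgroup of parahoric type and $R\neq0$ a commutative ring in which $p$ is invertible.
Then $\cH(G,K)_R$ is graded-commutative if and only if $K$ is special and \eqref{star} holds.
\end{Thm}
\begin{proof}
Suppose that $K$ is special and that \eqref{star} holds. We argue by induction on $\dim V$.
Let $h_1$ and $h_2$ have degrees $i$ and $j$, and put
$$h=h_1\ast h_2-(-1)^{ij}h_2\ast h_1.$$
For each Levi subgroup $M$ the pair $(M,K_M)$ inherits our hypotheses.
By induction $\cS_v(h)=0$ for all $v\neq0$. If $V=0$, this statement is empty.
By Propositions \ref{kernel} and \ref{structure} (a), the element $h$ is supported on the orbits of the pairs $(1,t)$ with $t\in Z^G$.
For such $t$, Lemma \ref{trace} gives
$$h(1,t)=(h\ast e_t)(1,1)=\bigl(h_1\ast(h_2\ast e_t)-(-1)^{ij}(h_2\ast e_t)\ast h_1\bigr)(1,1)=0.$$
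Hence $h=0$.

Conversely, let $\cH(G,K)_R$ be graded-commutative. We first show that $K$ is special.
Replacing $o$ by the barycentre of its facet does not change $G^\natural\cap G_o$ and can only enlarge $G_o$.
So we may assume that $no-o\in\Q\cdot\nu(Z)$ for all $n\in N$.
Given $w\in W$, choose a representative $n\in N$ such that $v=no-o$ is regular, and choose $z\in Z$ with $\nu(z)=mv$ for some integer $m>0$.
Then $zno=o+(m+1)v$, and Lemma \ref{straight} yields
$$1=(T_z\ast T_n)(1,zn)=(T_n\ast T_z)(1,zn)=T_z(1,n^{-1}zn).$$
Thus $n^{-1}zn\in KzK$, and some element of $K$ maps $o+mv$ to $o+mw^{-1}v$.
By Lemma \ref{basic} (b) some element of $N\cap K$ does the same. Since $v$ is regular, its image in $W$ is $w^{-1}$. So $K$ is special.

Finally, let $z\in Z$, $M=M(z)$ and $c\in\HH^\ast(K_M,R)$.
By \eqref{resiso} there is an element $h$, supported on the orbit of $(1,z)$, with $h(1,z)|_{K_M}=c$.
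Lemma \ref{straight} gives
$$(h\ast T_z)(1,z^2)|_{K_M}=c,\qquad (T_z\ast h)(1,z^2)|_{K_M}=z_\ast c.$$
Hence $z_\ast c=c$. As the elements $z$ with $M(z)=M$ generate $Z^M$, condition \eqref{star} holds.
\end{proof}

\begin{Cor}\label{central}
Let $K$ be special. Suppose that every $z\in Z$ is the product of an element of $K_Z$ and a central element of $M(z)$.
Then each $Z^M$ acts on $K_M$ by inner automorphisms, and $\cH(G,K)_R$ is graded-commutative.
\end{Cor}
\begin{proof}
The first claim holds for the generators $z$ of $Z^M$ with $M(z)=M$, and it implies \eqref{star}.
\end{proof}

\begin{Exa}\label{unram}
The hypothesis holds if $Z$ is generated by $K_Z$ and the elements $\lambda(\varpi)$, where $\lambda$ is a cocharacter of $\underline{S}$.
This covers all special parahoric subgroups of unramified groups, and so the situation of \cite{Ge}.
It also covers the special maximal compact subgroups of the special orthogonal group of any quadratic form, where $Z$ is the product of $S$ and a compact group.
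\end{Exa}

\section{The case of quasi-split groups}
Let $K$ be a special parahoric subgroup.
Then each $K_M$ is a parahoric subgroup of $M$ (see \cite{HR}, Lemma 4.1.1).
Its reductive quotient $\mathsf{M}$ is a Levi subgroup of the reductive quotient $\mathsf{G}$ of $K$, and $\HH^\ast(K_M,R)=\HH^\ast(\mathsf{M}(\F_q),R)$.
For $M=Z$ we obtain a maximal torus $\mathsf{T}$ of all these groups.
The group $Z^M$ acts on $\mathsf{M}$ by automorphisms defined over $\F_q$.
We call $K$ \emph{rigid} if, for every $M$, these induce inner automorphisms of $\mathsf{M}(\F_q)$.
In that case \eqref{star} holds for all $R$.
We write $\Fr$ for Frobenius.

\begin{Pro}\label{qs}
Let $\underline{G}$ be quasi-split, $K$ a special parahoric subgroup and $c$ the number of geometric components of the centre of $\mathsf{G}$.
If $c$ is invertible in $R$, then $\cH(G,K)_R$ is graded-commutative. If $c=1$, then $K$ is rigid.
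\end{Pro}
\begin{proof}
Here $\underline{Z}$ is a torus. So $z\in Z^M$ acts trivially on $\mathsf{T}$, and acts on $\mathsf{M}$ as conjugation by some $g\in\mathsf{T}(\overline{\F}_q)$.
The element $\zeta=g^{-1}\Fr(g)$ is central in $\mathsf{M}$.
The centre of $\mathsf{G}$ meets every component of the centre of $\mathsf{M}$, so $\zeta^c$ lies in the connected centre of $\mathsf{M}$.
Suppose that $\zeta$ lies in a subtorus $\mathsf{C}\subseteq\mathsf{M}$ defined over $\F_q$.
By Lang's theorem $\zeta=g_1^{-1}\Fr(g_1)$ with $g_1\in\mathsf{C}(\overline{\F}_q)$, and then $gg_1^{-1}\in\mathsf{M}(\F_q)$.
So up to an inner automorphism of $\mathsf{M}(\F_q)$, the element $z$ acts as conjugation by $g_1$.
If $c=1$, we take the connected centre for $\mathsf{C}$ and obtain the second claim.

In general, let $l\nmid pc$ be a prime and $Y$ a Sylow $l$-subgroup of $\mathsf{M}(\F_q)$.
It normalizes a maximal torus $\mathsf{T}'\subseteq\mathsf{M}$ defined over $\F_q$ (see \cite{SS}, II.5.19).
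Let $\mathsf{C}$ be the identity component of the centralizer of $Y$ in $\mathsf{T}'$.
It contains $\zeta^c$. It also contains the image of the norm map $t\mapsto\prod_{y\in Y}yty^{-1}$ of $\mathsf{T}'$, and hence $\zeta^{|Y|}$. Thus it contains $\zeta$.
So up to an inner automorphism $z$ fixes $Y$ pointwise.
If $c$ is invertible in $R$, restriction to these Sylow subgroups is injective in positive degrees, and \eqref{star} follows.
\end{proof}

The assumption on $c$ cannot be omitted.

\begin{Exa}\label{counter}
Let $p$ be odd and $\epsilon\in\cO_F^\times$ a non-square. Put $E_1=F(\sqrt{\epsilon\varpi})$ and $E_2=F(\sqrt{\varpi})$.
Let $\GSO_4$ be the connected similitude group of the form $x_1x_3+x_2x_4$, with multiplier $\mu$, and consider the quasi-split group
$$G=\{(g,a,b)\in\GSO_4(F)\times E_1^\times\times E_2^\times\mid \mu(g)=\Nm(a)\Nm(b)\}.$$
Let $K$ be its intersection with $\GSO_4(\cO_F)\times\cO_{E_1}^\times\times\cO_{E_2}^\times$, a special maximal compact subgroup.
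The character of the ambient group that defines $\underline{G}$ has the section $t\mapsto\diag(1,1,t,t)$.
Hence $\underline{G}$ is connected and $\pi_1(\underline{G})$ is a direct summand of the fundamental group of the ambient group, as a Galois module. It follows that $K$ is also parahoric.
We claim that $\cH(G,K)_{\F_2}$ is not graded-commutative.

Since $E_1$ and $E_2$ are ramified, the map
$$K\longrightarrow\SO_4(\F_q)\times(\F_q^\times)^2,\qquad(g,a,b)\longmapsto(\bar g/(\bar a\bar b),\bar a,\bar b)$$
is well defined and surjective, and its kernel is pro-$p$.
The element
$$z=(\diag(1,1,\epsilon,\epsilon),\sqrt{\epsilon\varpi},1/\sqrt{\varpi})\in G$$
normalizes $K$. It acts on $\SO_4(\F_q)$ as conjugation by a similitude $\gamma$ with non-square multiplier.
Our form has an orthonormal basis over $\F_q$. Let $A\cong(\Z/2\Z)^3$ be the group of elements of $\SO_4(\F_q)$ that are diagonal in this basis.
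The group $A$ has exactly four common eigenlines, and the form takes square values on them.
On the common eigenlines of $\gamma A\gamma^{-1}$ its non-zero values are non-squares.
So the two subgroups are not conjugate in $\SO_4(\F_q)$.
By a theorem of Quillen (\cite{Q1}, Proposition 11.2), the restriction maps in $\F_2$-cohomology to non-conjugate elementary abelian $2$-subgroups have different kernels.
Therefore $z$ acts non-trivially on $\HH^\ast(K,\F_2)$, and \eqref{star} fails for $M=G$.
\end{Exa}

\section{The case of simple groups}
Let $I$ be the inertia group of $F$ and $Z^{\simc}$ the preimage of $Z$ in $G^{\simc}$.
If $K$ is a special parahoric subgroup, the Kottwitz homomorphism identifies $Z/K_Z$ with $\pi_1(\underline{Z})_I^{\Fr}$, and its quotient by the image of $Z^{\simc}$ with $\pi_1(\underline{G})_I^{\Fr}$ (see \cite{HR} and \cite{KP}, Chapter 11).

\begin{Lem}\label{moving}
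Let $K$ be a special parahoric subgroup. If the map $\pi_1(\underline{Z})_I^{\Fr}\to\pi_1(\underline{Z}_{\ad})_I$ is non-zero, then $Z$ acts non-trivially on $\mathsf{T}(\F_q)$.
\end{Lem}
\begin{proof}
The anisotropic group $\underline{Z}_{\ad}$ is a product of Weil restrictions of groups $\PGL_1(D)$, where the $D$ are division algebras.
By assumption some $z\in Z$ acts on the residue field $k$ of one such $D$ by an automorphism of order $r>1$.
Let $k'$ be the fixed field and $q^m$ its cardinality.
The torus $\mathsf{T}$ maps $z$-equivariantly onto $\mathsf{T}'=\Res_{k/\F_q}\Gm/\Res_{k'/\F_q}\Gm$.

Suppose that $z$ acts trivially on $\mathsf{T}(\F_q)$, which is the kernel of the Lang isogeny $\Fr-1$.
Then $z-1=\psi\circ(\Fr-1)$ for an endomorphism $\psi$ of $\mathsf{T}$.
So $(z-1)(\Fr-1)^{-1}$ preserves the character lattice of $\mathsf{T}$, and its determinant on the rational character space of $\mathsf{T}'$ is an integer.
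On this space $z-1$ has determinant $\pm r^m$, while $\Fr-1$ has determinant $\pm|\mathsf{T}'(\F_q)|$. This is impossible, because
$$|\mathsf{T}'(\F_q)|=\frac{q^{mr}-1}{q^m-1}>q^{m(r-1)}\geq r^m.\qedhere$$
\end{proof}

\begin{Thm}\label{simple}
Let $\underline{G}=\underline{G}^{\simc}/\underline{C}$ be absolutely almost simple and $K\subseteq G$ a parahoric subgroup. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cH(G,K)_{\Z[1/p]}$ is graded-commutative.
\item $\cH(G,K)_R$ is graded-commutative for every $R$ in which $p$ is invertible.
\item $K$ is special and rigid.
\item $K$ is special, and one of the following holds:
\begin{itemize}
\item $\underline{G}$ is quasi-split,
\item $\underline{G}=\SL_1(D)$ for a central division algebra $D$,
\item $\underline{G}^{\simc}$ is the special unitary group of a hermitian space over the unramified quadratic extension of $F$, and $\underline{C}$ has odd order.
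\end{itemize}
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem \ref{main} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

We prove (iv)$\Rightarrow$(iii).
For $\SL_1(D)$ we have $G=K$, and unramified groups are covered by Example \ref{unram}.
Let $\underline{G}$ be quasi-split and ramified.
Then $I$ and the full Galois group have the same orbits on the Dynkin diagram.
So $\mathsf{G}$ is split and semisimple, with Weyl group $W$, and its maximal torus is the reduction of $\underline{S}$.
It is of type $B$, $C$, $F_4$ or $G_2$.
By Proposition \ref{qs} we may assume that its centre is disconnected.
Then $p$ is odd, $\underline{G}$ is of type $^2A$ or $^2D$, and $\mathsf{G}$ is not adjoint.

In this situation $\underline{C}$ has odd order.
Otherwise $C$ contains an element of order $2$, since the Galois group acts through a group of order $2$.
The simple coroots identify $Z^{\simc}$ with a product of multiplicative groups of fields, so this element lies in the maximal split torus of $Z^{\simc}$.
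The cocharacter lattice of $\mathsf{G}$ is then strictly larger than the one belonging to $\underline{G}^{\simc}$. In types $B$ and $C$ this forces $\mathsf{G}$ to be adjoint.

In all remaining cases of (iv), therefore, either $\underline{C}$ is trivial, or $\underline{G}$ is of type $^2A$ and $\pi_1(\underline{G})$ is a group of odd order on which the Galois group acts through $\{\pm1\}$, by a non-trivial character.
Thus $\pi_1(\underline{G})_I^{\Fr}=0$, and $Z$ is generated by $K_Z$ and the image of $Z^{\simc}$.
It is enough to verify the hypothesis of Corollary \ref{central} for simply connected $\underline{G}$, where $K_Z=\ker\nu$.
So, given $z\in Z$, we need a central element $z'$ of $M(z)$ with $\nu(z')=\nu(z)$. We may replace $z$ by a conjugate under $N$.
Let $E/F$ be the quadratic extension that defines $\underline{G}$. Choose a uniformizer $u$ of $E$ with $u=\varpi$ if $E/F$ is unramified and, changing $\varpi$ if necessary, with $u^2=\varpi$ otherwise.

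\emph{Unitary groups.} Write $z=\diag(x_1,\ldots,x_m,g_0,\bar x_m^{-1},\ldots,\bar x_1^{-1})$, where $g_0$ acts on the anisotropic kernel and the $x_i\in E^\times$ have valuations $a_1\geq\dots\geq a_m\geq0$.
The unitary transformation $z'=\diag(u^{a_1},\ldots,u^{a_m},1,\bar u^{-a_m},\ldots,\bar u^{-a_1})$ centralizes $M(z)$.
Its determinant is $1$ if $E/F$ is unramified, and $(-1)^{\sum a_i}$ otherwise.
In the ramified case $\underline{G}$ is quasi-split.
If the dimension is even, then $\det z=1$ means $\prod x_i\in F$, so $\sum a_i$ is even.
If the dimension is odd, we correct the determinant by multiplying $z'$ by $\pm1$.

\emph{Spin groups.} The quadratic space is the sum of $m$ hyperbolic planes and $E$, and
$$Z=\{(x_1,\ldots,x_m,y)\in(F^\times)^m\times E^\times\mid\textstyle\prod x_i=\Nm(y)\}.$$
Such an element acts on the space as $\diag(x_1,\ldots,x_m,y/\bar y,x_m^{-1},\ldots,x_1^{-1})$.
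Let $a_1\geq\dots\geq a_m\geq0$ be the valuations of the coordinates $x_i$ of $z$, and $s=\sum a_i$.
If $s$ is even, define $z'$ by $x_i'=\varpi^{a_i}$ and $y'=\varpi^{s/2}$.
If $s$ is odd, put $\varpi'=(-1)^{m+1}\varpi$, $x_i'=-\varpi'^{a_i}$ and $y'=u^s$. Then $\prod x_i'=-\varpi^s=\Nm(y')$, and $z'$ acts as $-\diag(\varpi'^{a_1},\ldots,\varpi'^{a_m},1,\varpi'^{-a_m},\ldots,\varpi'^{-a_1})$.
In both cases $z'$ is central in $M(z)$. This proves (iii).

It remains to prove (i)$\Rightarrow$(iv). By Theorem \ref{main}, $K$ is special.
Assume that $\underline{G}$ is not on the list. We check the hypothesis of Lemma \ref{moving}.
If $\underline{G}$ is anisotropic, then $\underline{G}=\SL_1(D)/\mu_m$ with $m>1$. The map in question is the inclusion of $\Z/m\Z$ in $\Z/d\Z$, where $d^2=\dim D$.

Let $\underline{G}$ be isotropic, and let $\Delta_0\neq\emptyset$ be the set of simple roots of $\underline{Z}$.
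We use the list of indices in \cite{T1}, Table II (see also \cite{T2}, \S4), with Bourbaki's numbering.
Outside type $^2A$ there are a Galois-invariant simple root $\alpha\notin\Delta_0$ and a component of $\Delta_0$, of type $A$ and fixed pointwise by the Galois group, on which $-\alpha^\vee$ restricts to a fundamental coweight:
\begin{itemize}
\item for inner forms of simply laced groups, take any $\alpha\notin\Delta_0$ and any component adjacent to it;
\item for $B_n$, take $\alpha_{n-1}$ and $\{\alpha_n\}$;
\item for $C_n$, and for $^2D_n$ with $n\geq4$, take $\alpha_2$ and $\{\alpha_1\}$.
\end{itemize}
Groups of all other types are quasi-split.
The class of $\alpha^\vee$ then has non-zero image in $\pi_1(\underline{Z}_{\ad})_I$.
In type $^2A$ the diagram is $A_{2n-1}$, with $\Delta_0=\{\alpha_n\}$ and $\pi_1(\underline{Z}_{\ad})=\Z/2\Z$.
If $E/F$ is ramified, then $\Fr$ acts trivially on $\pi_1(\underline{Z})_I$, and we take the class of $\alpha_{n-1}^\vee$.
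If $E/F$ is unramified, then $\underline{C}$ has even order. So the Galois-invariant fundamental coweight dual to $\alpha_n$ is a cocharacter of $\underline{G}$, and we take its class.

By Lemma \ref{moving}, $Z$ acts non-trivially on the abelian group $\mathsf{T}(\F_q)$, whose order is prime to $p$.
Hence it acts non-trivially on
$$\HH^2(K_Z,\Z[1/p])=\Hom(\mathsf{T}(\F_q),\Q/\Z[1/p]).$$
So \eqref{star} fails for $M=Z$, which contradicts (i).
\end{proof}

\begin{Cor}
Let $K$ be a parahoric subgroup.
If $\underline{G}$ is quasi-split and simply connected and $K$ is special, then $\cH(G,K)_R$ is graded-commutative.
If $\underline{G}$ is adjoint, then $\cH(G,K)_R$ is graded-commutative for all $R$ if and only if $\underline{G}$ is quasi-split and $K$ is special.
\end{Cor}
\begin{proof}
Such groups are products of Weil restrictions of absolutely almost simple groups.
Rigidity passes to products. Conversely, \eqref{star} passes from a product to its factors, since inflation from a direct factor is injective.
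\end{proof}

\section{The case $\GL_n(D)$}
For inner forms of the general linear group we can evaluate the criterion at each prime.

\begin{Pro}\label{GLnD}
Let $D$ be a central division algebra of dimension $d^2$ over $F$, $l\neq p$ a prime, $e$ the order of $q$ in $\F_l^\times$ and $\delta=\gcd(e,d)$.
Then $\cH(\GL_n(D),\GL_n(\cO_D))_{\F_l}$ is graded-commutative if and only if $\delta=1$ or $e>n\delta$.
\end{Pro}
\begin{proof}
We have $\mathsf{M}(\F_q)=\prod_j\GL_{n_j}(\F_{q^d})$.
The normalizer of $K_M$ is generated by $K_M$ and a uniformizer of $D$ in each block. Such a uniformizer acts on its block through a generator of $\Gal(\F_{q^d}/\F_q)$.
By the K\"unneth formula, \eqref{star} says that the entrywise $q$-th power map $\phi$ acts trivially on $\HH^\ast(\GL_m(\F_{q^d}),\F_l)$ for all $m\leq n$.

The order of $q^d$ modulo $l$ is $f=e/\delta$. If $f>n$, these groups have order prime to $l$ and \eqref{star} holds.
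Suppose that $f\leq n$, and embed $C=\F_{q^{df}}^\times$ in $\GL_f(\F_{q^d})$.
Quillen \cite{Q2} proves that restriction
$$\HH^\ast(\GL_m(\F_{q^d}),\F_l)\longrightarrow\HH^\ast(C^{\lfloor m/f\rfloor},\F_l)$$
is injective and that $\HH^{2f}(\GL_f(\F_{q^d}),\F_l)\neq0$.
Let $s=q^{1+dj}$ with $j\geq0$. The map $x\mapsto x^s$ of $\F_{q^{df}}$ is semilinear over $\F_{q^d}$ with respect to the $q$-th power map.
So, up to an inner automorphism, $\phi$ preserves $C^{\lfloor m/f\rfloor}$ and acts on it as the $s$-th power.
The $s$-th power map of the cyclic group $C$ acts on $\HH^{2i-1}(C,\F_l)$ and $\HH^{2i}(C,\F_l)$ by $s^i$.
If $\delta=1$, we can choose $j$ with $s\equiv1\bmod l$, and $\phi$ acts trivially.
If $\delta>1$, then $\phi$ acts on $\HH^{2f}(\GL_f(\F_{q^d}),\F_l)$ by $q^f\not\equiv1\bmod l$.
\end{proof}

\begin{Rem}
Let $d=n=2$ and let $l$ be an odd prime dividing $q^2+1$.
Then \eqref{star} holds for the minimal Levi subgroup and fails for $M=G$.
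So the criterion cannot be tested on the minimal Levi subgroup alone.
For other groups excluded by Theorem \ref{simple}, Theorem \ref{main} reduces the determination of the bad primes to a computation with the finite groups $\mathsf{M}(\F_q)$. We have not carried out this computation in every type.
\end{Rem}

\end{document}
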